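\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,stmaryrd}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hint}{\operatorname{HH}^1_{\rm int}}
\newcommand{\iDer}{\operatorname{Der}_{\rm int}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
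\newcommand{\sD}{\mathsf{D}}
\newcommand{\ps}[1]{\llbracket #1\rrbracket}

\title[Integrable derivations and formal Lie groups]{Integrable derivations of arbitrary algebras and formal Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every algebra $A$ over a commutative ring, the integrable classes form a Lie subalgebra of $\HH^1(A)$ which is restricted in characteristic $p$ and invariant under derived equivalences. This removes the finiteness hypotheses from results of Briggs and Rubio y Degrassi. Over a field, the Lie algebras that arise are exactly those of formal Lie groups. We also answer two questions from their paper. A derivation of a finitely presented Noetherian algebra can be integrable to every finite order without being integrable, and over a discrete valuation ring, closure under the bracket is governed by a sharp bound on the ramification.
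\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an associative algebra over a commutative ring $k$. A derivation $D$ of $A$ is integrable if it is the linear term of an automorphism $1+Dt+\cdots$ of $A\ps t$. The notion goes back to Hasse and Schmidt \cite{HS}. In commutative algebra it singles out the derivations that behave well in positive characteristic \cite{Ma}, and in representation theory the module $\Hint(A)\subseteq\HH^1(A)$ of integrable classes is a useful invariant \cite{FGM,L}.

Briggs and Rubio y Degrassi show that $\Hint(A)$ is a (restricted) Lie subalgebra of $\HH^1(A)$ when $A$ is an Artin algebra \cite[Corollary 1]{BR}. Following Gerstenhaber \cite{G}, they integrate to each finite order and then use the descending chain condition to pass to the limit. Our first result needs no hypothesis on $A$ or $k$.

\begin{theorema}[See Theorem \ref{th_leading} and Corollary \ref{cor_Lie}]\label{A}
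Let $A$ be any algebra over a commutative ring $k$. For every $k\ps t$-algebra automorphism $1+\alpha_mt^m+\alpha_{m+1}t^{m+1}+\cdots$ of $A\ps t$, with $m\geq1$, the derivation $\alpha_m$ is integrable. Consequently $\Hint(A)$ is a Lie subalgebra of $\HH^1(A)$, and a restricted Lie subalgebra if $pA=0$ for a prime $p$.
\end{theorema}

Closure under the bracket should be credited to Narv\'aez Macarro and Tirado Hern\'andez, who prove it for all commutative algebras \cite{NT}. Finite order versions of the first assertion appear in \cite{G,T}. It is the infinite order version, in several variables, that allows us to determine which Lie algebras occur.

\begin{theorema}[See Theorems \ref{th_formal} and \ref{th_real}]\label{B}
Let $\g$ be a Lie algebra over $k$ that is free as a $k$-module. Then $\g\cong\Hint(A)$ for some $k$-algebra $A$ if and only if $\g$ is the Lie algebra of a formal Lie group over $k$, possibly of infinite dimension. If $pk=0$, the same holds for restricted Lie algebras.
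\end{theorema}

Over a field this is a complete characterisation, and it says strictly more than Theorem \ref{A}. For example, when $p\geq5$ the Witt algebra is restricted, but it is not $\Hint(A)$ for any $A$ (Remark \ref{rem_Witt}). The closest earlier work that we know concerns algebras over fields: \cite{FGM} relates integrability to smoothness of the automorphism group scheme of a finite dimensional algebra, and Sweedler and Newman describe the cocommutative Hopf algebras generated by sequences of divided powers \cite{S,N}.

Derived invariance of $\Hint(A)$ is proved in \cite[Theorem 2]{BR} for split finite dimensional algebras over a field. This too holds in general, even without flatness over $k$.

\begin{theorema}[See Theorem \ref{th_derived}]\label{C}
If two $k$-algebras $A$ and $B$ are $k$-linearly derived equivalent, then $\Hint(A)\cong\Hint(B)$ as Lie algebras, and as restricted Lie algebras if $pA=0$.
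\end{theorema}

We then turn to two questions left open in \cite{BR}. The first is whether integrability to every finite order implies integrability. It does for Artin algebras \cite{G,BR}, and Miyamoto has proved that it does for commutative algebras essentially of finite type over an algebraically closed field \cite{Miy}. The answer in general is negative, so the passage to the limit used in \cite{BR} is unavailable for Theorem \ref{A}.

\begin{theorema}[See Theorem \ref{th_counter}]\label{D}
Over every field of positive characteristic there is a finitely presented, left and right Noetherian algebra, satisfying a polynomial identity, with a derivation that is integrable to every finite order but is not integrable.
\end{theorema}

The second question is whether the Lie algebra structure persists for Linckelmann's notion of integrability \cite{L}, in which $A\ps t$ is replaced by an algebra $\Lambda$ over a complete discrete valuation ring.

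\begin{theorema}[See Theorem \ref{th_dvr}]\label{E}
Let $\cO$ be a complete discrete valuation ring with residue characteristic $p>0$, uniformiser $\pi$ and normalised valuation $v$, and let $r\geq1$. The $\Lambda$-integrable classes form a Lie subalgebra of $\HH^1(\Lambda/\pi^r\Lambda)$, for every $\cO$-algebra $\Lambda$ that is free of finite rank, if and only if $v(p)\leq r(p-2)$.
\end{theorema}

\subsection*{Outline}
Section \ref{sec_int} derives Theorem \ref{A} from the structure of a universal Hopf algebra. Section \ref{sec_formal} constructs the formal group of an algebra and proves Theorems \ref{B} and \ref{C}. Theorems \ref{D} and \ref{E} are proved in Sections \ref{sec_counter} and \ref{sec_dvr}, neither of which uses Section \ref{sec_formal}.

\section{Integrable derivations}\label{sec_int}

Throughout, $k$ is a commutative ring and $A$ is a unital associative $k$-algebra. Derivations are $k$-linear, and $\HH^1(A)$ is the quotient of $\Der(A)$ by the inner derivations. We write $\Ad(u)$ for conjugation by a unit $u$.

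For $m\geq 1$, let $\Aut_m(A\ps{t_1,\dots,t_r})$ be the group of $k\ps{t_1,\dots,t_r}$-algebra automorphisms that are the identity modulo $(t_1,\dots,t_r)^m$. Its elements are the series $\alpha=\sum_{\nu\in\mathbb N^r}\alpha_\nu t^\nu$ with $\alpha_\nu\in\End_k(A)$ such that $\alpha_0=1$, $\alpha_\nu=0$ for $0<|\nu|<m$, and
\begin{equation}\label{eq_HS}
\alpha_\nu(ab)=\sum_{\lambda+\mu=\nu}\alpha_\lambda(a)\alpha_\mu(b).
\end{equation}
The groups $\Aut_m(A[t]/(t^n))$ are defined in the same way.

\begin{definition}[\cite{BR}]
For $m<n$, let $\Der_{[m,n)}(A)$ be the set of coefficients $\alpha_m$ of automorphisms $\alpha\in\Aut_m(A[t]/(t^n))$, and put $\Der_{[m,\infty)}(A)=\bigcap_{n>m}\Der_{[m,n)}(A)$. Let $\Der_{[m,\infty]}(A)$ be the set of coefficients $\alpha_m$ of automorphisms $\alpha\in\Aut_m(A\ps t)$. The elements of $\iDer(A)=\Der_{[1,\infty]}(A)$ are called \emph{integrable}, and their classes form $\Hint(A)\subseteq\HH^1(A)$.
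\end{definition}

Composing automorphisms and substituting $t\mapsto ct$ shows that $\iDer(A)$ is a $k$-submodule of $\Der(A)$. It contains each inner derivation $[a,-]$, as the linear term of $\Ad(1+at)$.

Hazewinkel observed that an element of $\Aut_1(A\ps t)$ amounts to an action of the Hopf algebra of noncommutative symmetric functions \cite{H2}. We use the corresponding Hopf algebra for general $r,m\geq1$. Let
\[
H=\mathbb Z\langle Z_\nu : \nu\in\mathbb N^r,\ |\nu|\geq m\rangle
\]
be the free associative ring, graded by $\deg Z_\nu=|\nu|$. Set $Z_0=1$, and $Z_\nu=0$ for $0<|\nu|<m$. The rule $\Delta(Z_\nu)=\sum_{\lambda+\mu=\nu}Z_\lambda\otimes Z_\mu$ makes $H$ a connected graded cocommutative Hopf algebra, free of finite rank in each degree. Let $Q$ be its graded dual.

For $r=m=1$ the next lemma is the Ditters conjecture, proved by Hazewinkel \cite{H1}; see \cite{GX} for extensions to other quasi-shuffle algebras. We include a proof, following the strategy of Baker and Richter \cite{BaR}.

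\begin{lemma}\label{lem_poly}
The ring $Q$ is a polynomial ring over $\mathbb Z$ on homogeneous generators.
\end{lemma}

\begin{proof}
Let $F$ be a prime field. The series $Z(t)=\sum Z_\nu t^\nu$ is grouplike, and so is the product $Z(t^{(1)})\cdots Z(t^{(N)})$ in $N$ disjoint sets of variables. Pairing with this product is therefore a ring homomorphism $Q\otimes F\to F[t^{(1)},\dots,t^{(N)}]$. Every word of length at most $N$ in the generators of $H$ is a coefficient of the product, so this homomorphism is injective in degrees at most $N$. As $N$ is arbitrary, $Q\otimes F$ is a domain.

Borel's theorem states that a connected graded-commutative Hopf algebra of finite type over a perfect field is, as an algebra, a tensor product of algebras on one generator \cite[Theorem 7.11]{MM}. It applies to $Q\otimes F$ after doubling degrees. Since $Q\otimes F$ is a domain, it is a polynomial algebra. The number $n_d$ of its generators of degree $d$ is determined by the Hilbert series of $Q$, and so does not depend on $F$.

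Let $I\subset Q$ be the ideal of elements of positive degree. The finitely generated abelian group $(I/I^2)_d$ has dimension $n_d$ after tensoring with any prime field, so it is free of rank $n_d$. Lifting bases gives a surjection onto $Q$ from a polynomial ring with $n_d$ generators in each degree $d$. In each degree this is a surjection between free abelian groups of the same finite rank, hence an isomorphism.
\end{proof}

\begin{lemma}\label{lem_dps}
Let $x\in H\otimes k$ be primitive and homogeneous of degree $d>0$. There are elements $x_j\in H\otimes k$ of degree $jd$, for $j\geq0$, such that
\[
x_0=1,\qquad x_1=x,\qquad \Delta(x_j)=\sum_{i=0}^j x_i\otimes x_{j-i}.
\]
\end{lemma}

\begin{proof}
Define a $k$-algebra homomorphism $\phi\colon Q\otimes k\to k$ by sending each polynomial generator $q$ to $\langle q,x\rangle$. It vanishes in degrees not divisible by $d$. Let $x_j\in(H\otimes k)_{jd}$ be its restriction to degree $jd$. The formula for $\Delta(x_j)$ expresses that $\phi$ is multiplicative. Finally, $x_1$ and $x$ agree on the generators of degree $d$. Both vanish on the other monomials of degree $d$, the first by construction and the second because it is primitive.
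\end{proof}

For Artin algebras and $r=1$, part (1) of the following theorem is \cite[Theorem 1]{BR}. Part (2) extends finite order results of \cite{G,T} to all ground rings.

\begin{theorem}\label{th_leading}
Let $A$ be any $k$-algebra.
\begin{enumerate}
\item If $\alpha\in\Aut_m(A\ps{t_1,\dots,t_r})$ and $|\nu|=m$, then $\alpha_\nu$ is an integrable derivation. Moreover $\Der_{[m,\infty]}(A)=\iDer(A)$.
\item For $m<n$ we have $\Der_{[m,n)}(A)=\Der_{[1,\lceil n/m\rceil)}(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $H\otimes k$ act on $A$ with $Z_\lambda$ acting as $\alpha_\lambda$. Writing $\Delta(h)=\sum h'\otimes h''$, we have
\begin{equation}\label{eq_measure}
h(ab)=\sum h'(a)\,h''(b)\qquad\text{for all }a,b\in A.
\end{equation}
Indeed, the elements $h$ with this property form a subalgebra, which contains the generators by \eqref{eq_HS}. If $|\nu|=m$ then $x=Z_\nu$ is primitive. By \eqref{eq_measure}, the elements $x_j$ of Lemma \ref{lem_dps} act as the coefficients of an automorphism $\sum x_jt^j\in\Aut_1(A\ps t)$, whose linear term is $\alpha_\nu$. The inclusion $\iDer(A)\subseteq\Der_{[m,\infty]}(A)$ comes from the substitution $t\mapsto t^m$.

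(2) Take $r=1$ and $\alpha\in\Aut_m(A[t]/(t^n))$. The $Z_i$ with $i<n$ generate a sub-bialgebra of $H\otimes k$ that contains all elements of degree less than $n$. It acts on $A$ and satisfies \eqref{eq_measure} as before. Applying Lemma \ref{lem_dps} to $Z_m$, and keeping the $x_j$ with $jm<n$, we see that $\alpha_m\in\Der_{[1,\lceil n/m\rceil)}(A)$. The other inclusion again comes from $t\mapsto t^m$.
\end{proof}

\begin{corollary}\label{cor_Lie}
For any $k$-algebra $A$, the module $\iDer(A)$ is a Lie subalgebra of $\Der(A)$, and a restricted Lie subalgebra if $pA=0$ for a prime $p$. The same holds for $\Hint(A)\subseteq\HH^1(A)$.
\end{corollary}

\begin{proof}
For $\alpha,\beta\in\Aut_1(A\ps t)$ we have $\alpha\beta\alpha^{-1}\beta^{-1}=1+[\alpha_1,\beta_1]t^2+\cdots$. If $pA=0$ then also $\alpha^p=1+(\alpha-1)^p=1+\alpha_1^pt^p+\cdots$. Now apply Theorem \ref{th_leading}.
\end{proof}

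\begin{remark}
Part of the restricted structure survives in mixed characteristic. If $c\in k$ satisfies $pc=0$, then $cZ_1^p$ is primitive, so the proof of Theorem \ref{th_leading} shows that $cD^p$ is an integrable derivation whenever $D$ is.
\end{remark}

\section{The formal group of an algebra}\label{sec_formal}

In this section we realise $\Hint(A)$ as the tangent space of a smooth group functor, and we show that every formal Lie group arises in this way.

A \emph{test ring} is a commutative $k$-algebra $R=k\oplus\m$, where $\m=\m_R$ is a nilpotent ideal and each $\m^j/\m^{j+1}$ is free of finite rank over $k$. Morphisms are $k$-algebra maps respecting these ideals. Note that $R$ is free over $k$ and that each $\m^j$ is a free summand. We write $X_R=X\otimes_kR$. Let $\Aut_1(A_R)$ be the group of $R$-algebra automorphisms that are the identity modulo $\m$, and define a group functor on test rings by
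\[
\Out_A(R)=\Aut_1(A_R)/\Ad(1+A\otimes\m).
\]

\begin{lemma}\label{lem_out}
\begin{enumerate}
\item If $j\geq1$ and $\m^{j+1}=0$, then $E\mapsto1+E$ induces an injective homomorphism $\HH^1(A)\otimes\m^j\to\Out_A(R)$.
\item We have $\Out_A(k[t]/(t^2))=\HH^1(A)$. A class is integrable if and only if it lifts to $\varprojlim_n\Out_A(k[t]/(t^n))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $E\in\Der(A)\otimes\m^j$. If $E=[b,-]$ with $b\in A\otimes\m^j$, then $1+E=\Ad(1+b)$. Conversely, if $1+E=\Ad(u)$ with $u\in1+A\otimes\m$, then $ua=(a+E(a))u=au+E(a)$ for $a\in A$. Applying a $k$-linear retraction $R\to\m^j$ gives $E=[b,-]$ with $b\in A\otimes\m^j$.

(2) The first claim follows from (1). Inner automorphisms lift from $A[t]/(t^n)$ to $A[t]/(t^{n+1})$, so a compatible family of classes has a compatible family of representatives. Such a family is an element of $\Aut_1(A\ps t)$.
\end{proof}

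\begin{definition}
A \emph{formal Lie group} over $k$ is a group functor $G$ on test rings whose underlying functor of sets is isomorphic to $R\mapsto\g\otimes\m_R$ for some free $k$-module $\g$.
\end{definition}

In finite rank these are the groups given by formal group laws. We recall the standard construction of their Lie algebras (compare \cite{H3}). Choose a basis $(e_i)_{i\in I}$ of $\g$. Let $U$ be the coalgebra with basis $e^{(\nu)}$, for finitely supported $\nu\in\mathbb N^I$, and with $\Delta e^{(\nu)}=\sum_{\lambda+\mu=\nu}e^{(\lambda)}\otimes e^{(\mu)}$. The map $\sum e_i\otimes f_i\mapsto\sum e^{(\nu)}\otimes f^\nu$ identifies $G(R)$ with the set of grouplike elements of $U_R$ congruent to $e^{(0)}$ modulo $\m$. By Yoneda's lemma, applied to truncated polynomial rings, the group law comes from a unique bialgebra structure on $U$ with unit $e^{(0)}$. The primitive elements of $U$ are $\g=G(k[t]/(t^2))$. They form the Lie algebra $\Lie(G)$, which is restricted if $pk=0$.

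\begin{lemma}\label{lem_tangent}
A morphism of group functors $G\to\Out_A$, with $G$ a formal Lie group, induces a homomorphism of (restricted) Lie algebras $\Lie(G)\to\Hint(A)$. Likewise, a morphism $\Out_B\to\Out_A$ induces a homomorphism $\Hint(B)\to\Hint(A)$.
\end{lemma}

\begin{proof}
Evaluate at $k[t]/(t^2)$. The resulting map is additive, and it is $k$-linear by naturality for $t\mapsto ct$. Elements of $\Lie(G)$ and of $\Hint(B)$ lift compatibly to all the rings $k[t]/(t^n)$, so their images are integrable by Lemma \ref{lem_out}(2).

In any associative algebra, the group commutator of $1+Ds$ and $1+Et$ over $k[s,t]/(s^2,t^2)$ is $1+[D,E]st$. In characteristic $p$, the $p$th power of any series $1+Dt+\cdots$ over $k[t]/(t^{p+1})$ is $1+D^pt^p$. These identities hold in $U$, $\End_k(B)$ and $\End_k(A)$. Their right hand sides are the images of tangent vectors under $t\mapsto st$ and $t\mapsto t^p$, and both substitutions are injective on $\HH^1(A)$ by Lemma \ref{lem_out}(1). Hence brackets and $p$th powers are preserved.
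\end{proof}

\begin{definition}
Let $G_A(R)\subseteq\Out_A(R)$ consist of the classes of the specialisations $\alpha(x_1,\dots,x_r)$, for all $r\geq1$, all $\alpha\in\Aut_1(A\ps{t_1,\dots,t_r})$ and all $x_1,\dots,x_r\in\m_R$.
\end{definition}

This is a subgroup functor of $\Out_A$, as one sees by multiplying series in disjoint sets of variables.

\begin{theorem}\label{th_formal}
Let $A$ be any $k$-algebra. For every test ring $R$ with $\m^{j+1}=0$, where $j\geq 1$, there is an exact sequence
\[
0\longrightarrow\Hint(A)\otimes\m^j\longrightarrow G_A(R)\longrightarrow G_A(R/\m^j)\longrightarrow1.
\]
If $\Hint(A)$ is free over $k$, then $G_A$ is a formal Lie group and $\Lie(G_A)=\Hint(A)$ as (restricted) Lie algebras.
\end{theorem}

\begin{proof}
The last map is surjective because the elements $x_i$ can be lifted. If $\gamma\in\Aut_1(A\ps t)$ has linear term $D$ and $x\in\m^j$, then $1+Dx=\gamma(x)$. So the first map lands in $G_A(R)$. It is injective by Lemma \ref{lem_out}(1), and its image is trivial modulo $\m^j$.

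Now suppose that the class of $\alpha(x_1,\dots,x_r)$ is trivial modulo $\m^j$. After adding variables on which $\alpha$ does not depend, we may assume that the $x_i$ span $\m$. The map $\rho\colon P=k[t_1,\dots,t_r]\to R$ with $\rho(t_i)=x_i$ then sends $(t_1,\dots,t_r)^d$ onto $\m^d$ for every $d$. Let $P_d$ be the module of forms of degree $d$, and let $K_d$ be the kernel of the split surjection $P_d\to\m^d/\m^{d+1}$.

Assume that $\alpha\in\Aut_d$ with $1\leq d<j$. By Theorem \ref{th_leading}, the degree $d$ part of $\alpha$ lies in $\iDer(A)\otimes P_d$. Its image in $\Hint(A)\otimes\m^d/\m^{d+1}$ is zero, by Lemma \ref{lem_out}(1) for $R/\m^{d+1}$. It can therefore be written as a finite sum
\[
\sum_a D_af_a+\sum_{|\nu|=d}[b_\nu,-]t^\nu,\qquad D_a\in\iDer(A),\quad f_a\in K_d,\quad b_\nu\in A.
\]
Choose $\gamma_a\in\Aut_1(A\ps t)$ with linear term $D_a$. Since $\rho(f_a)\in\m^{d+1}$, there is an element $\tilde f_a\in\ker\rho$ that differs from $f_a$ by terms of degree greater than $d$. Multiply $\alpha$ by the inverses of the $\gamma_a(\tilde f_a)$ and of $\Ad(1+\sum b_\nu t^\nu)$. The result lies in $\Aut_{d+1}$ and defines the same element of $\Out_A(R)$. Repeating this, we may assume that $\alpha\in\Aut_j$. By Theorem \ref{th_leading} its class then comes from $\Hint(A)\otimes\m^j$. This proves exactness.

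Suppose that $\g=\Hint(A)$ has a basis $(e_i)_{i\in I}$. Choose a total order on $I$, and automorphisms $\gamma_i\in\Aut_1(A\ps t)$ whose linear terms represent the $e_i$. Ordered products give a natural map
\[
\Gamma_R\colon\g\otimes\m\longrightarrow G_A(R),\qquad \sum e_i\otimes f_i\longmapsto\prod\gamma_i(f_i),
\]
in which all but finitely many factors are trivial. If $\m^{j+1}=0$ and $h\in\g\otimes\m^j$, then $\Gamma_R(f+h)=\Gamma_R(f)(1+h)$. The exact sequence and induction on $j$ show that $\Gamma_R$ is bijective. Thus $G_A$ is a formal Lie group, and Lemma \ref{lem_tangent} identifies its Lie algebra.
\end{proof}

For the converse we describe a formal Lie group as a stabiliser of tensors, and encode the tensors in the relations of an algebra. Gordeev and Popov \cite{GP} and Milne \cite{Mil} use this idea to realise algebraic groups as automorphism groups of nonassociative algebras.

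\begin{theorem}\label{th_real}
For every formal Lie group $G$ over $k$ there is a $k$-algebra $A$ with $\Out_A\cong G$. In particular $\Hint(A)\cong\Lie(G)$ as (restricted) Lie algebras.
\end{theorem}

\begin{proof}
Let $U$ be the bialgebra of $G$, and let $E$ be the free module on symbols $\epsilon_b$, where $b$ runs through a basis of $U$. Put $V=kv_0\oplus U\oplus E$, and consider the following submodules of $V\otimes V$:
\begin{align*}
W_1&=k\,v_0\otimes v_0, & W_4&=\operatorname{span}\{\epsilon_b\otimes\epsilon_c-\delta_{bc}\,v_0\otimes\epsilon_b\},\\
W_2&=v_0\otimes U, & W_5&=\operatorname{span}\{h\otimes\epsilon_b-v_0\otimes hb : h\in U\},\\
W_3&=v_0\otimes E, & W_6&=\{\Delta(h)-v_0\otimes h : h\in U\}.
\end{align*}
Let $\Sigma(R)$ be the group of $R$-linear automorphisms $g$ of $V_R$, trivial modulo $\m$, such that $g\otimes g$ stabilises each $(W_i)_R$. We first show that $\Sigma(R)/(1+\m)\cong G(R)$.

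The condition for $W_1$ says that $g(v_0)$ is a multiple of $v_0$, so each class has a unique representative fixing $v_0$. For this representative, the conditions for $W_2$ and $W_3$ say that $g$ stabilises $U_R$ and $E_R$. The remaining conditions say that $g$ respects the maps
\[
\epsilon_b\otimes\epsilon_c\mapsto\delta_{bc}\epsilon_b,\qquad h\otimes\epsilon_b\mapsto hb,\qquad h\mapsto\Delta(h).
\]
The first forces $g(\epsilon_b)=\epsilon_b$, since idempotents of $R$ that agree modulo $\m$ are equal. The second then says that $g$ acts on $U_R$ as left multiplication by $g(1)$, and the third says that $g(1)$ is grouplike. So $g\mapsto g(1)$ is the required natural isomorphism.

For $0\leq i,j\leq6$ put $W_{ij}=W_i$ if $i=j\geq1$. In all other cases put $W_{ij}=L$, the kernel of $V\otimes V\to\operatorname{Sym}^2V$. Let $A$ have a complete set of orthogonal idempotents $e_0,\dots,e_6,e,e'_0,\dots,e'_6$, each with corner ring $k$, and let
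\[
e_iAe=V,\qquad eAe'_j=V,\qquad e_iAe'_j=(V\otimes V)/W_{ij}.
\]
All other components are zero, and the products $e_iAe\otimes eAe'_j\to e_iAe'_j$ are the quotient maps.

Given $\alpha\in\Aut_1(A_R)$, put $u=\sum\varepsilon\,\alpha(\varepsilon)\in1+A\otimes\m$, summed over these fifteen idempotents. Then $\Ad(u)\alpha$ fixes all of them. An element of $\Aut_1(A_R)$ fixing them is a family $(g_i,g'_j)$ of automorphisms of $V_R$, trivial modulo $\m$, such that $g_i\otimes g'_j$ stabilises $(W_{ij})_R$. A unit commuting with the idempotents is an $R$-linear combination of them, so the inner automorphisms among these are exactly the families of scalars in $1+\m$.

If $g\otimes g'$ stabilises $L_R$, then so does $1\otimes\phi$, where $\phi=g^{-1}g'$. Thus $v\,\phi(w)=w\,\phi(v)$ in the polynomial ring $\operatorname{Sym}(V_R)$, for all basis vectors $v,w$. As $V$ has rank at least two, comparing monomials shows that $\phi$ is a scalar. Applying this to the pairs $(0,j)$ and $(i,0)$, we find that the $g_i$ and $g'_j$ are all scalar multiples of one automorphism $g$. The only remaining condition is that $g\in\Sigma(R)$. Hence $\Out_A(R)\cong\Sigma(R)/(1+\m)\cong G(R)$, naturally in $R$. The last assertion follows from Lemma \ref{lem_tangent}.
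\end{proof}

\begin{remark}\label{rem_Witt}
Let $k$ be a field of characteristic $p\geq5$. For $x\in\Lie(G)$, conjugation by grouplike elements lifts the Lie algebra automorphism $1+[x,-]t$ to every $k[t]/(t^n)$. The Witt algebra $\Der(k[z]/(z^p))$ does not have this property. Indeed, its automorphism group scheme is that of $k[z]/(z^p)$ by \cite{W}, so for $x=d/dz$ we would obtain an automorphism $z\mapsto z+t+t^2(\cdots)$ over $k[t]/(t^{p+1})$. This would send $z^p=0$ to $t^p\neq0$. By Theorem \ref{th_formal}, the Witt algebra is not $\Hint(A)$ for any $k$-algebra $A$.
\end{remark}

\subsection{Derived invariance}
The argument below rests on the rigidity of tilting complexes, as do Rickard's lifting theorems \cite{Ri2} and the invariance of the identity component of the outer automorphism group \cite{HZS,Ro}. Recovering the Lie structure from a group functor follows Keller \cite{K2}. We work with one-sided complexes to avoid any flatness assumption.

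Let $\sD(A)$ be the derived category of right $A$-modules. A \emph{tilting complex} is a bounded complex $T$ of finitely generated projective $A$-modules that generates $\sD(A)$, and whose dg endomorphism algebra $\End_A(T)$ has cohomology only in degree zero. We use two standard facts \cite{Ri1,K1}. First, a $k$-linear triangle equivalence $\sD(B)\simeq\sD(A)$ yields a tilting complex $T$ with $\mathrm H^0\End_A(T)\cong B$ as $k$-algebras. Second, for any such $T$ the dg subalgebra $\cE=\tau_{\leq0}\End_A(T)$ maps quasi-isomorphically to $B$, and restriction to $\cE$ followed by $-\otimes^{\mathbf L}_{\cE}T$ is an equivalence $\Phi\colon\sD(B)\to\sD(A)$.

\begin{theorem}\label{th_derived}
If $A$ and $B$ are $k$-linearly derived equivalent, then $\Out_A\cong\Out_B$ as group functors. In particular $\Hint(A)\cong\Hint(B)$ as (restricted) Lie algebras.
\end{theorem}

\begin{proof}
Let $T$ be as above and let $\alpha\in\Aut_1(A_R)$. Write $X^\alpha$ for the restriction of a module $X$ along $\alpha$. By a \emph{lift} of $\alpha$ we mean an isomorphism of complexes $\theta\colon T_R\to T_R^\alpha$ that is the identity modulo $\m$. Thus $\theta(\tau a)=\theta(\tau)\alpha(a)$.

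We first check that lifts exist. By projectivity there is such an isomorphism $\theta$ of graded modules. Let $d$ be the differential, and suppose that $\theta^{-1}d\theta=d+c$ with $c\in\End^1_A(T)\otimes\m^j$, as is the case for $j=1$. Squaring gives $dc+cd\equiv0$ modulo $\m^{j+1}$. Since $\mathrm H^1\End_A(T)=0$, we have $c\equiv dh-hd$ for some $h\in\End^0_A(T)\otimes\m^j$. Replacing $\theta$ by $\theta(1-h)$ increases $j$, and after finitely many steps $\theta$ is a chain map.

Conjugation by a lift $\theta$ is an automorphism of the dg algebra $\End_{A_R}(T_R)=\End_A(T)_R$. It restricts to an automorphism $\gamma$ of $\cE_R$ and induces some $\beta\in\Aut_1(B_R)$. Two lifts differ by an $A_R$-linear automorphism of $T_R$ that is trivial modulo $\m$, so the class of $\beta$ depends only on $\alpha$. Lifts are compatible with composition and with change of $R$. Moreover $\Ad(u)$ has the lift $\tau\mapsto\tau u^{-1}$, for which $\beta=1$. We obtain a morphism of group functors $\Theta_T\colon\Out_A\to\Out_B$.

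Choose a tilting complex $S$ over $B$ and an isomorphism $\Phi(S)\cong A$. Use it to identify $\End_{\sD(B)}(S)$ with $A$, acting on itself by left multiplication. We claim that $\Theta_S\Theta_T=1$.

Define $\Phi_R\colon\sD(B_R)\to\sD(A_R)$ like $\Phi$, using $\cE_R$ and $T_R$. This functor is $R$-linear, and $\Phi_R(X_R)\cong\Phi(X)_R$ naturally in $X$. Hence $\Phi_R(S_R)\cong A_R$, and $\Phi_R$ induces the identity on the endomorphism algebra $A_R$. If $P$ is a semifree resolution over $\cE_R$ of an object $X\in\sD(B_R)$, then $P^\gamma$ is one of $X^\beta$. The map
\[
P^\gamma\otimes_{\cE_R}T_R\longrightarrow(P\otimes_{\cE_R}T_R)^\alpha,\qquad x\otimes\tau\longmapsto x\otimes\theta(\tau),
\]
is well defined because $\gamma(\epsilon)\theta=\theta\epsilon$ for $\epsilon\in\cE_R$. It gives a natural isomorphism $\Phi_R(X^\beta)\cong\Phi_R(X)^\alpha$.

Let $\theta'\colon S_R\to S_R^\beta$ be a lift of $\beta$, and let $\alpha'\in\Aut_1(A_R)$ be the automorphism it induces. Thus $\theta'\circ a=\alpha'(a)\circ\theta'$ in $\sD(B_R)$ for $a\in A_R$. Applying $\Phi_R$ gives an isomorphism $\kappa\colon A_R\to A_R^\alpha$ with $\kappa(ax)=\alpha'(a)\kappa(x)$. It has the form $\kappa(x)=u\alpha(x)$ for a unit $u$, and so $\alpha'=\Ad(u)\alpha$. The reduction $u_0\in A$ of $u$ is central, and replacing $u$ by $uu_0^{-1}$ shows that $\alpha'$ and $\alpha$ agree in $\Out_A(R)$. This proves the claim.

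The same argument applied to $S$ shows that $\Theta_S$ has a left inverse. Hence $\Theta_S$ and $\Theta_T$ are isomorphisms, and Lemma \ref{lem_tangent} finishes the proof.
\end{proof}

\section{A counterexample to passing to the limit}\label{sec_counter}

The following question is raised in \cite{BR}, just before Lemma 2.

\begin{question}
Can $\Der_{[m,\infty]}(A)$ be strictly smaller than $\Der_{[m,\infty)}(A)$?
\end{question}

By Theorem \ref{th_leading} neither module depends on $m$, so we take $m=1$. Our example imitates an element of infinite height in a reduced abelian $p$-group; compare the discussion of coheight in Hopf algebras in \cite{N}. The point is to produce this behaviour in a finitely presented Noetherian algebra.

Let $k$ be a field of characteristic $p>0$, put $\ell=p+1$, and let
\[
C=k[x,y,f,g,w]/(y,f,g,w)^{p^2+1}.
\]
Let $M$ be the $C$-bimodule (with $k$ acting centrally) generated by one element $u$, subject to
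\begin{equation}\label{eq_rel}
ux=x^\ell u,\qquad uy=y^pu,\qquad uf=\big(f^p+x\,(w^p+(x-1)g)^p\big)u.
\end{equation}
Let $A=C\oplus M$ be the trivial extension, so that $M^2=0$.

\begin{theorem}\label{th_counter}
The algebra $A$ is finitely presented, is left and right Noetherian, and satisfies a polynomial identity. It has a derivation $D$ with $D(w)=y$ that kills $x,y,f,g$ and $u$. This derivation lies in $\Der_{[1,\infty)}(A)$ but not in $\iDer(A)$.
\end{theorem}

\begin{proof}
The ring $C$ is spanned over $k[x]$ by finitely many monomials $c$ in $y,f,g,w$. Since $ux=x^\ell u$, the finitely many relations $ucu=0$ imply $M^2=0$. So $A$ is finitely presented. The bimodule $M$ is finitely generated over $k[x]\otimes k[x]/(1\otimes x-x^\ell\otimes1)$, and this ring is finite over each of its two factors. Hence $A$ is a finitely generated $k[x]$-module on either side, and so it is Noetherian on either side. It satisfies the identity $[a_1,a_2][a_3,a_4]=0$.

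Let $C_0=k[x,y]/(y^{p^2+1})\subset C$, and let $\sigma$ be its endomorphism $x\mapsto x^\ell$, $y\mapsto y^p$. Then $uc=\sigma(c)u$ for $c\in C_0$. We extend $\sigma$ to $C_0\ps t$ by $\sigma(t)=t$ and consider the equation
\begin{equation}\label{eq_star}
\sigma(F)=F^p+x\,(W^p+(x-1)G)^p,\qquad F,G,W\in C_0\ps t.
\end{equation}

We first integrate $D$ to every finite order. The last relation in \eqref{eq_rel} is additive in $(f,g,w)$. Therefore, if $F,G,W\in ty\,C_0\ps t$ satisfy \eqref{eq_star} modulo $t^n$, then the translation $(f,g,w)\mapsto(f+F,g+G,w+W)$, fixing $x,y$ and $u$, defines an element of $\Aut_1(A[t]/(t^n))$. For $e\geq0$, put $s=(\ell^{e+1}-1)/p$ and
\[
W=yt,\qquad G=\frac{x^s-1}{x-1}\,y^pt^p,\qquad F=y^p\sum_{i=0}^e x^{p^i\ell^{e-i}}\,t^{p^{i+2}}.
\]
Then $x(W^p+(x-1)G)^p=x^{\ell^{e+1}}y^{p^2}t^{p^2}$, while a telescoping sum gives
\[
\sigma(F)-F^p=y^{p^2}\big(x^{\ell^{e+1}}t^{p^2}-x^{p^{e+1}}t^{p^{e+3}}\big).
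\]
So \eqref{eq_star} holds modulo $t^{p^{e+3}}$. For every $e$, the linear term of the resulting automorphism sends $w$ to $y$ and kills the other generators. Thus $D$ exists and lies in $\Der_{[1,\infty)}(A)$.

Now suppose that $D$ is the linear term of some $\alpha\in\Aut_1(A\ps t)$. We show that this gives an exact solution of \eqref{eq_star}. Let $S=C_0\oplus C_0u$ be the trivial extension in which $C_0u$ is free of rank one on the left and $uc=\sigma(c)u$. The evident map $\iota\colon S\to A$ has a retraction $q\colon A\to S$ killing $f,g$ and $w$. The endomorphism $\beta=q\alpha\iota$ of $S\ps t$ is the identity modulo $t^2$, so it is invertible. The homomorphism
\[
\psi=\beta^{-1}q\alpha\colon A\ps t\longrightarrow S\ps t
\]
fixes $x,y$ and $u$. Put $F=\psi(f)$, $G=\psi(g)$ and $W=\psi(w)$, so that $W\equiv yt$ modulo $t^2$. These three elements commute with $x$. For $c\in C_0$ we have $[cu,x]=c(x^\ell-x)u$, and $x^\ell-x$ is not a zero divisor in $C_0$. Hence the centraliser of $x$ in $S$ is $C_0$, and $F,G,W\in C_0\ps t$. Applying $\psi$ to \eqref{eq_rel} shows that they satisfy \eqref{eq_star}.

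Let $\phi,\eta\in k[x]\ps t$ be the coefficients of $y^p$ in $F$ and in $W^p+(x-1)G$, respectively. Then $\eta(1,t)=t^p+\cdots$, so $\eta\neq0$. The coefficient of $y^{p^2}$ in \eqref{eq_star} reads
\begin{equation}\label{eq_phi}
\phi(x^\ell,t)=\phi(x,t)^p+x\,\eta(x,t)^p.
\end{equation}
Suppose that a monomial $x^at^b$ occurs in $\phi$. Then $x^{pa}t^{pb}$ occurs in $\phi^p$. It does not occur in $x\eta^p$, where every exponent of $x$ is $1$ modulo $p$, so it occurs in $\phi(x^\ell,t)$. Thus $\ell$ divides $pa$, and $x^{pa/\ell}t^{pb}$ occurs in $\phi$. Iterating, we find that every power of $\ell$ divides $a$, so $a=0$. Hence $\phi\in k\ps t$. Now \eqref{eq_phi} gives $x\eta^p\in k\ps t$, and so $\eta=0$. This contradiction shows that $D$ is not integrable.
\end{proof}

\section{Integrability over a discrete valuation ring}\label{sec_dvr}

Let $\cO$ be a complete discrete valuation ring with residue characteristic $p>0$, uniformiser $\pi$ and fraction field $K$. Normalise the valuation by $v(\pi)=1$, with $v(0)=\infty$. Fix $r\geq1$ and put $\varpi=\pi^r$. In this section $\Lambda$ always denotes an $\cO$-algebra that is free of finite rank.

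\begin{definition}[\cite{L}]
A derivation of $\Lambda/\varpi\Lambda$ is \emph{$\Lambda$-integrable} if it is the reduction of some $E\in\End_\cO(\Lambda)$ for which $1+\varpi E$ is an algebra automorphism. The classes of such derivations form a subgroup $\HH^1_\Lambda(\Lambda/\varpi\Lambda)$ of $\HH^1(\Lambda/\varpi\Lambda)$.
\end{definition}

Briggs and Rubio y Degrassi ask whether their results carry over to this setting \cite[Remark 4]{BR}. For the bracket and the $p$th power the answer is as follows.

\begin{theorem}\label{th_dvr}
\begin{enumerate}
\item If $v(p)\leq r(p-2)$, then for every $\Lambda$ the group $\HH^1_\Lambda(\Lambda/\varpi\Lambda)$ is the image of $\HH^1(\Lambda)$. In particular it is a Lie subalgebra of $\HH^1(\Lambda/\varpi\Lambda)$.
\item If $v(p)>r(p-2)$, there is a commutative $\Lambda$ for which $\HH^1_\Lambda(\Lambda/\varpi\Lambda)$ is not closed under the bracket.
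\item Whenever $\cO/\varpi\cO$ has characteristic $p$, there is a commutative $\Lambda$ for which $\HH^1_\Lambda(\Lambda/\varpi\Lambda)$ is not closed under $p$th powers.
\end{enumerate}
\end{theorem}

The examples come from a single family. Let $\mu\in K$ satisfy $v(\mu)<0$, and assume that $p\mu$ and $\nu=\mu\varpi^{p-1}$ both lie in $\cO$. Let
\[
\Lambda_\mu\subset K[x_0,\dots,x_p]/(x_0,\dots,x_p)^{p+1}
\]
be the $\cO$-subalgebra with basis the monomials of degree at most $p$, except that $x_p^p$ is replaced by $\xi=\mu x_p^p$. Let $\Lambda'$ be the span of the basis elements other than $\xi$. Write $\partial_j=\partial/\partial x_j$. A derivation $\delta=\sum_{i<j}c_{ij}x_i\partial_j$ with $c_{ij}\in\cO$ maps $\Lambda_\mu$ into $\Lambda'$. Let $\hat\delta$ be the $\cO$-linear map that agrees with $\delta$ on $\Lambda'$ and satisfies
\[
\hat\delta(\xi)=p\mu\,x_p^{p-1}\delta(x_p)+\nu\,\delta(x_p)^p.
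\]

\begin{lemma}\label{lem_dvr}
Each $\hat\delta$ reduces to a $\Lambda_\mu$-integrable derivation. Moreover, let $E$ be any $\Lambda_\mu$-integrable derivation, and let $\lambda\in\cO/\varpi\cO$ be the coefficient of $x_0$ in $E(x_p)$. Then the coefficient of $x_0^p$ in $E(\xi)$ is $\nu\lambda^p$.
\end{lemma}

\begin{proof}
On $\Lambda'$, the substitution $x_j\mapsto x_j+\varpi\delta(x_j)$ agrees with $1+\varpi\delta$ modulo $\varpi^2\Lambda_\mu$. It sends $\xi$ to $\mu(x_p+\varpi\delta(x_p))^p$, which is congruent to $\xi+\varpi\hat\delta(\xi)$ because $\mu\binom pj\in\cO$ for $0<j<p$. So it is an automorphism of $\Lambda_\mu$ congruent to $1+\varpi\hat\delta$ modulo $\varpi^2$.

For the second claim, let $\alpha=1+\varpi\tilde E$ be an automorphism with $\tilde E$ reducing to $E$, and let $\tilde\lambda$ be the coefficient of $x_0$ in $\tilde E(x_p)$. The element $\alpha(x_p)$ is nilpotent, so it has no constant term. The coefficient of $x_0^p$ in $\alpha(\xi)=\mu\,\alpha(x_p)^p$ is therefore $\mu(\varpi\tilde\lambda)^p=\varpi\nu\tilde\lambda^p$. Now divide by $\varpi$ and reduce.
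\end{proof}

\begin{proof}[Proof of Theorem \ref{th_dvr}]
(1) Here $K$ has characteristic zero and $r>v(p)/(p-1)$. So the exponential and logarithm are inverse bijections between $\varpi\End_\cO(\Lambda)$ and $1+\varpi\End_\cO(\Lambda)$. For $X\in\varpi\End_\cO(\Lambda)$, the multiplication $\Lambda\otimes\Lambda\to\Lambda$ intertwines $X\otimes1+1\otimes X$ with $X$ if and only if it intertwines their exponentials. Thus $X$ is a derivation if and only if $\exp X$ is an automorphism. We have $v(j!)=0$ for $j<p$, and for $j\geq p$ we have
\[
v(j!)\leq v(p)\,\frac{j-1}{p-1}\leq r(p-2)\,\frac{j-1}{p-1}\leq r(j-2).
\]
Hence $\exp(\varpi D)\equiv1+\varpi D$ modulo $\varpi^2$ for all $D\in\End_\cO(\Lambda)$. It follows that the $\Lambda$-integrable derivations are exactly the reductions of the derivations of $\Lambda$.

(2) Take $\mu=\pi^{-1}\varpi^{2-p}$. The hypothesis says precisely that $p\mu\in\cO$, and $\nu=\pi^{r-1}$ is nonzero modulo $\varpi$. Let $\delta=x_0\partial_1$ and $\epsilon=x_1\partial_p$, and put $E=[\hat\delta,\hat\epsilon]$. Since $\hat\delta$ kills $x_p$ and $\xi$, we have $E(x_p)=x_0$ and
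\[
E(\xi)=\delta\big(p\mu\,x_p^{p-1}x_1+\nu x_1^p\big)=p\mu\,x_p^{p-1}x_0+p\nu\,x_1^{p-1}x_0.
\]
There is no term in $x_0^p$, so by Lemma \ref{lem_dvr} the reduction of $E$ is not $\Lambda_\mu$-integrable. As $\Lambda_\mu$ is commutative, derivations and their classes are the same thing.

(3) If $v(p)>r(p-2)$, take $\mu$ as in (2) and $\delta=\sum_{j=1}^px_{j-1}\partial_j$. Then $\hat\delta^p(x_p)=x_0$. The element $\hat\delta(\xi)\in\Lambda'$ does not involve $x_0$, and each further application of $\hat\delta$ raises the degree in $x_0$ by at most one. So $\hat\delta^p(\xi)$ has no term in $x_0^p$, and by Lemma \ref{lem_dvr} the reduction of $\hat\delta^p$ is not $\Lambda_\mu$-integrable.

If $v(p)\leq r(p-2)$, take $\mu=1/p$ and $\delta=x_0\partial_p$. Now $\nu\in\varpi\cO$, so $\hat\delta\equiv\delta$ modulo $\varpi$. We have $\delta^p(\xi)=(p-1)!\,x_0^p$, whereas Lemma \ref{lem_dvr} shows that this coefficient vanishes for every $\Lambda_\mu$-integrable derivation.
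\end{proof}

\begin{remark}
For $r=1$ the bound says that the ramification index is less than $p-1$. It is never satisfied when $p=2$ or when $\cO=k\ps t$. In particular, Theorem \ref{A} depends on the family $A\ps t$ being constant. The algebras $K\otimes_\cO\Lambda_\mu$ are not semisimple, so Theorem \ref{th_dvr} does not decide what happens for blocks of finite groups outside the range in part (1).
\end{remark}

\end{document}
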